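\documentclass[english,twocolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,cite}
\usepackage{babel}

\newtheorem{df}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}

\def\K{\mathcal K}
\def\C{\mathcal C}
\def\Y{\mathcal Y}
\def\reals{\mathbb R}
\def\ring{\mathbb M}
\def\SC{\mathsf{SC}}
\def\RC{\mathsf{RC}}
\def\mB{\mathbf B}
\def\mC{\mathbf C}
\def\mH{\mathbf H}
\def\mI{\mathbf I}
\def\mP{\mathbf P}
\def\mQ{\mathbf Q}
\def\mV{\mathbf V}
\def\mW{\mathbf W}
\def\sm{\setminus}

\begin{document}

\title{Private Information Retrieval for Coded Storage with Arbitrary Collusion Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study private information retrieval (PIR) from coded storage when the number of records is large and the sets of nodes that may collude form an arbitrary family. For replicated storage, the capacity is known to be given by a linear program. We prove that coded storage admits no such description. No algorithm can decide whether the capacity of PIR from MDS coded storage reaches a given rational number, even if the code has three parities and only sets of three nodes collude. The tradeoff between storage cost and retrieval cost posed by Chan, Ho and Yamamoto is also undecidable, already at the cost tuple $(1/3,1/3)$, whereas the tuple $(1/2,1/2)$ can be decided in polynomial time. Our converses allow nonlinear codes that mix the records. They rest on a lemma which turns a saving in the download from one node into common information among the contents of the other nodes.
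\end{abstract}

\section{Introduction}

Large storage systems spread their data over many nodes, some of which will fail. Keeping a full copy at every node is expensive, so the data are usually protected by an erasure code. Maximum distance separable (MDS) codes with a few parities are a common choice.

A user of such a system may wish to read a record without disclosing which one. This is the problem of private information retrieval (PIR) \cite{Chor}. When records are large, the cost that matters is the download, and it depends on how the data are stored. After the first study of coded storage in \cite{Shah}, Chan, Ho and Yamamoto \cite{CHY} formulated the general question. Given $K$ nodes and a family $\Phi$ of sets of nodes that may collude, which pairs of storage cost and retrieval cost remain achievable as the number of records grows? They ruled out the pair $(1/2,1/2)$ for three non-colluding nodes, and found the tradeoff for a class of linear schemes without collusion.

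Much has been learned about symmetric collusion. The capacity, which is the reciprocal of the least total download, is known for replicated storage \cite{SJ1,SJ2} and for MDS coded storage without collusion \cite{BU}. A scheme for Reed-Solomon codes and any $t$ colluding nodes was given in \cite{FGHK}. The capacity formula conjectured by its authors was refuted in \cite{SJ3}, and further schemes and converses appear in \cite{HFLH,STXZ,SZ}. Bounds for unrestricted storage codes were obtained in \cite{Tian,GZT}.

Less is known for a general family $\Phi$. Schemes for MDS coded storage were constructed in \cite{TGKFHR,ZG}. For replicated storage, Yao, Liu and Kang \cite{YLK} solved the problem completely: the capacity is an explicit function of the value of a linear program built from $\Phi$. It is natural to look for a counterpart of their theorem for coded storage.

We show that there is none. With three parities and colluding sets of size three, it is undecidable whether the asymptotic capacity of PIR from MDS coded storage reaches a given rational number (Theorem~\ref{thm:mds}). Here the capacity is optimised over the MDS code as well as the retrieval scheme. The question of \cite{CHY} is undecidable too, even for the single pair $(1/3,1/3)$ (Theorem~\ref{thm:third}). The next smaller cases are easy, and we solve them: two parities with colluding pairs (Remark~\ref{rem:two}), and the pair $(1/2,1/2)$ with any $\Phi$ (Theorem~\ref{thm:half}).

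To our knowledge, these are the first undecidability results for PIR capacity. The closest works concern other objects. Li \cite{Li} proved that network coding is undecidable. K\"uhne and Yashfe \cite{KY} and Yashfe \cite{Yashfe} proved that almost multilinear and almost entropic matroids cannot be recognised. Our Proposition~\ref{prop:config} is a version of their theorems, and we claim no novelty for it. Our contribution is the passage from such matroids to PIR. A network can prescribe which variables are functions of which others, but a PIR problem only says who may collude. Moreover, privacy constrains the queries rather than the data, and the responses are a vanishing fraction of the stored contents. Lemma~\ref{lem:main} shows that an efficient scheme nevertheless forces dependencies among those contents.

Section~\ref{sec:2} sets up the problem and states the main theorems. Section~\ref{sec:3} describes the linear schemes used for achievability. Section~\ref{sec:4} proves the converse lemma and introduces the undecidable problem from which we reduce. The reductions are carried out in the appendices.

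\subsubsection*{Notations}
Random variables take finitely many values, and $X_S$ stands for $(X_k,k\in S)$. We omit the braces of singletons. For a set function $h$, we put $h(S|S')=h(S\cup S')-h(S')$, and say that $S'$ \emph{determines} $S$ if this is zero. We call $h$ \emph{almost entropic} if it is a limit of functions $S\mapsto H(X_S)$. These functions form a closed convex cone \cite{Yeung}, so any limit of positive multiples of functions $S\mapsto H(X_S|U)$ is almost entropic. If $X$ and $X'$ are functions of $D$, the chain rule gives
\begin{equation}\label{eq:common}
I(D;U)\le I(X;X')+I(D;U|X)+I(D;U|X').
\end{equation}

\section{Problem Formulation}\label{sec:2}

\subsection{System Formulation}

We use the model of \cite{CHY}. The data $D=(D_1,\ldots,D_N)$ consist of $N$ independent records, each uniform on a set $\mathcal D$. Logarithms are taken to base $|\mathcal D|$, so $H(D_m)=1$. The set $\K$ of nodes has size $K$.

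\begin{df}[Storage Code]
A storage code assigns to each node $k$ a function $X_k$ of $D$ with values in a set $\mathcal X_k$. Its \emph{storage cost} is $\SC=\max_k \log|\mathcal X_k|/N$. It is a $(K,\kappa)$ \emph{MDS code} if $\SC=1/\kappa$ and $D$ is a function of the contents of any $\kappa$ nodes.
\end{df}

To retrieve record $M$, the user draws queries $Q_\K$ from a distribution that depends on $M$, independently of $D$. Node $k$ returns a response $A_k\in\mathcal A_k$, which is a function of $(Q_k,X_k)$. We write $\beta_k=\log|\mathcal A_k|$.

\begin{df}[Private Retrieval]
Let $\Phi$ be a nonempty family of subsets of $\K$. A \emph{scheme for} $\Phi$ is a storage code together with queries and responses such that
\begin{enumerate}
\item $D_M$ is a function of $(M,Q_\K,A_\K)$, and
\item for each $\alpha\in\Phi$, the distribution of $Q_\alpha$ does not depend on $M$.
\end{enumerate}
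Its \emph{retrieval cost} is $\RC=\max_k\beta_k$, and its \emph{rate} is $1/\sum_k\beta_k$.
\end{df}

We call a set $G\subseteq\K$ \emph{qualified} if $\K\sm G$ is contained in a member of $\Phi$.

\subsection{Achievability}

The first definition below is that of \cite{CHY}. The second uses the total download, as is usual in later work. Neither restricts the record size.

\begin{df}[Strong Achievability]
A tuple $(\SC^*,\RC^*)$ is \emph{strongly achievable} if there is a sequence of schemes for $\Phi$ with $N\to\infty$, $\limsup\SC\le\SC^*$ and $\limsup\RC\le\RC^*$.
\end{df}

\begin{df}[Capacity]
For each $N$, take the supremum of the rates of all schemes for $\Phi$ whose storage code is a $(K,\kappa)$ MDS code. The \emph{asymptotic capacity} $C_\kappa(\Phi)$ is the upper limit of this supremum as $N\to\infty$.
\end{df}

\begin{thm}\label{thm:mds}
No algorithm can decide, given $K$, a family $\Phi$ of three-element sets and a rational number $\rho$, whether
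\[
C_{K-3}(\Phi)\ge\rho .
\]
This remains true if the supremum defining the capacity is extended to all storage codes with $\SC\le 1/(K-3)$, or restricted to linear schemes which encode each record separately.
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:mds}.
\end{IEEEproof}

In particular, no algorithm can turn $\Phi$ into a rational linear program whose value is the capacity. The same holds for semidefinite and polynomial programs, because the first-order theory of the reals is decidable.

\begin{thm}\label{thm:third}
No algorithm can decide, given $K$ and $\Phi$, whether $(1/3,1/3)$ is strongly achievable.
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:third}.
\end{IEEEproof}

\begin{thm}\label{thm:half}
Start from the partition of $\K$ into singletons. As long as there are distinct classes $R,R_1,R_2$ such that $R\cup R_1$ and $R\cup R_2$ are qualified, merge $R_1$ and $R_2$. Then $(1/2,1/2)$ is strongly achievable if and only if no class of the final partition is qualified.
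\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:half}.
\end{IEEEproof}

\begin{example}
For three non-colluding nodes, every pair is qualified. Nodes 2 and 3 are therefore merged into a qualified class, and $(1/2,1/2)$ is not strongly achievable. This is the converse in \cite[Theorem 1]{CHY}.
\end{example}

\section{Linear PIR codes}\label{sec:3}

The following schemes use secret sharing of the queries and a fixed linear decoder, in the manner of \cite{CHY,FGHK}. Each record is a column vector $\mathbf d_m$ of length $L$ over a finite field. Node $k$ is described by an $a_k\times L$ matrix $\mB_k$ and an $L\times r_k$ matrix $\mC_k$. It stores $\mB_k\mathbf d_m$ for every $m$.

\begin{prop}\label{prop:linear}
Suppose that for each $\alpha\in\Phi$ there are matrices $\mQ_k$, $k\notin\alpha$, with
\begin{equation}\label{eq:resolve}
\sum_{k\notin\alpha}\mC_k\mQ_k\mB_k=\mI .
\end{equation}
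Then for every $N$ there is a scheme for $\Phi$ with $\SC=\max_k a_k/L$ and $\beta_k=r_k/L$.
\end{prop}
\begin{IEEEproof}
Independently for each $m$, the user draws $(\mQ_{k,m},k\in\K)$ uniformly from the solutions of
\[
\sum_{k\in\K}\mC_k\mQ_{k,m}\mB_k=
\begin{cases}\mI&\text{if }m=M,\\ \mathbf 0&\text{otherwise.}\end{cases}
\]
Node $k$ returns $A_k=\sum_m\mQ_{k,m}\mB_k\mathbf d_m$, so that $\sum_k\mC_kA_k=\mathbf d_M$. By \eqref{eq:resolve}, the two solution sets are translates of each other by a tuple that vanishes on $\alpha$. Hence the queries sent to $\alpha$ have the same distribution for all $M$.
\end{IEEEproof}

\begin{remark}\label{rem:real}
It suffices to solve \eqref{eq:resolve} over $\reals$. The entries of the matrices, together with the inverses of any finitely many nonzero determinants, generate a finitely generated ring. Its quotient by a maximal ideal is a finite field, in which \eqref{eq:resolve} holds and those determinants are nonzero. In particular, an MDS code can be kept MDS.
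\end{remark}

Say that some subspaces of $\reals^L$ \emph{resolve the identity} if $\mI$ is a linear combination of orthogonal projectors, each onto a subspace of one of them. The summands of an orthogonal decomposition do so. So do any three distinct lines through the origin of a plane, because their projectors span the symmetric $2\times2$ matrices.

\begin{cor}\label{cor:euclid}
Let $V_k$, $k\in\K$, be subspaces of $\reals^L$ of dimension at most $d$. If $(V_k,k\notin\alpha)$ resolve the identity for each $\alpha\in\Phi$, then $(d/L,d/L)$ is strongly achievable.
\end{cor}
\begin{IEEEproof}
Let the rows of $\mB_k$ be a basis of $V_k$, and let $\mC_k=\mB_k^\top$. Every orthogonal projector onto a subspace of $V_k$ has the form $\mC_k\mQ_k\mB_k$.
\end{IEEEproof}

\section{Tradeoff analysis}\label{sec:4}

\subsection{Converse}

We will run a scheme many times on the same data. A \emph{round for record $m$} is a draw of the queries given $M=m$, together with the responses. Different rounds use independent queries. Whenever responses occur in an entropy, we condition on the queries of all rounds without writing so.

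Fix a list $P_1,\ldots,P_p$ of sets of nodes, possibly with repetitions. A \emph{view} $Y_m$ of record $m$ is a tuple $(A_{P_1},\ldots,A_{P_p})$ whose entries come from $p$ different rounds for $m$. A set $S$ \emph{screens} the list if each $P_j\sm S$ is contained in a member of $\Phi$.

The next lemma collects what the views reveal about the records into one random variable. This variable depends on the data essentially only through $X_S$, for all screening sets $S$ at once. The proof combines the copy technique of \cite{ZY,MMRV} with a decorrelation argument of the kind used in \cite{Montanari,RT}. Copies were used for a different PIR converse in \cite{Tian}.

\begin{lemma}\label{lem:main}
Let $N\ge2$ and $\sigma=\sum_j\sum_{k\in P_j}\beta_k$. There is a random variable $U$ such that
\begin{align}
H(D|U)&\le\sum_{m=1}^N H(D_m|Y_m),\label{eq:main1}\\
I(D;U|X_S)&\le(\sigma+1)\,\delta_N N\label{eq:main2}
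\end{align}
for every screening set $S$. Here $\delta_N=O(1/\ln N)$ depends only on $N$.
\end{lemma}
\begin{IEEEproof}
Let $J=\lceil(\log_2N)/16\rceil$ and $r=\lceil\sqrt N\,\rceil$. Fix $m$, take views $Y^0,Y^1,\ldots$ of record $m$ from separate rounds, and put
\begin{align*}
a(s)&=H(Y^0|Y^1,\ldots,Y^s),\\
a'(s)&=H(Y^0|Y^1,\ldots,Y^s,D_m).
\end{align*}
Both are nonincreasing and at most $\sigma$. The chain rule gives $\sum_s(a(s)-a'(s))\le H(D_m)=1$. Hence one of the terms with index in $[2s,4s)$ is at most $1/(2s)$, and so
\[
a'(2s)\ge a(4s)-1/(2s).
\]
Summing over $s=1,4,\ldots,4^{J-1}$, we find $s\le4^J$, depending on $m$, for which $a(s)-a'(2s)\le(\sigma+1)/J$. Let
\[
F=(Y^1,\ldots,Y^s),\quad Z=(Y^{s+1},\ldots,Y^{2s},D_m).
\]
Using fresh randomness, draw $U_m$ from the conditional distribution of $Y^0$ given $F$, $Z$ and the queries. Then $(U_m,F,Z)$ is distributed as $(Y^0,F,Z)$. Therefore $H(D_m|U_m)=H(D_m|Y_m)$, and
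\begin{equation}\label{eq:flat}
I(U_m;F|Z)\le I(U_m;Z|F)=a(s)-a'(2s)\le\frac{\sigma+1}J .
\end{equation}
Let $U$ consist of $U_1,\ldots,U_N$ and the queries used so far. This gives \eqref{eq:main1}.

Now let $S$ be a screening set. A \emph{reduced view} is obtained from a view by deleting the responses of the nodes in $S$. By privacy, the queries behind a reduced view have the same distribution for every record. Take new reduced views $\hat Y^1,\hat Y^2,\ldots$ of record 1, and let
\[
O_u=(X_S,\hat Y^1,\ldots,\hat Y^u).
\]
Given the queries, $O_u$ is a function of $D$, and the $U_m$ are conditionally independent given $D$. Thus, for $0\le u<r$,
\begin{equation}\label{eq:split}
I(D;U|X_S)\le r\sigma+\sum_m I(D;U_m|O_u).
\end{equation}
As $U_m$ depends on $D$ only through $(F,Z)$,
\begin{align}
&I(D;U_m|O_u)\nonumber\\
&=I(F;U_m|O_u)+I(Z;U_m|F,O_u)\nonumber\\
&\le I(F;Z|O_u)+I(F;U_m|Z,O_u)+I(Z;U_m|F,O_u)\nonumber\\
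&\le I(F;Z|O_u)+2(\sigma+1)/J.\label{eq:copy}
\end{align}
The last step uses \eqref{eq:flat} and $H(U_m|F,Z,O_u)=H(U_m|F,Z)$.

Given $X_S$, the variable $F$ is equivalent to $s$ reduced views of record $m$. By privacy, we may replace them by $\hat Y^{u+1},\ldots,\hat Y^{u+s}$. Hence
\[
I(F;Z|O_u)=\sum_{v=u}^{u+s-1}I(\hat Y^{v+1};Z|O_v).
\]
The sum of these terms over all $v\ge0$ is at most $H(Z)\le s\sigma+1$. So the average of $I(F;Z|O_u)$ over $0\le u<r$ is at most $s(s\sigma+1)/r$. Averaging \eqref{eq:split} and \eqref{eq:copy} over $u$ yields
\[
I(D;U|X_S)\le(\sigma+1)\left(\frac rN+\frac{16^J}r+\frac2J\right)N .
\]
Since $16^J\le16N^{1/4}$, this is \eqref{eq:main2}.
\end{IEEEproof}

\begin{prop}\label{prop:converse}
Consider a sequence of schemes for $\Phi$ with $N\to\infty$ and all $\beta_k$ bounded.
\begin{enumerate}
\item $H(D|X_G)=o(N)$ for every qualified set $G$.
\item For each node $i$ there is a random variable $U^{(i)}$ with $H(D|U^{(i)})\le N\beta_i$ and
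\[
I(D;U^{(i)}|X_{G\sm i})=o(N)
\]
for every qualified set $G$ containing $i$.
\end{enumerate}
\end{prop}
\begin{IEEEproof}
Apply Lemma~\ref{lem:main} to the single set $\K$, for which $H(D_m|Y_m)=0$, and to the single set $\K\sm i$, for which $H(D_m|Y_m)\le\beta_i$.
\end{IEEEproof}

This converse is tight in a case that we will need. Suppose each record is stored as a codeword of a linear code $\C$, which has one block of coordinates for each node. Write $\C[S]$ for the subcode that vanishes outside $S$. Call $G$ an \emph{information set} if the projection of $\C$ onto the blocks in $G$ is a bijection.

\begin{thm}[Optimality]\label{thm:opt}
Suppose $\K\sm\alpha$ is an information set for every $\alpha\in\Phi$, and let
\[
\C_k=\sum_{\alpha\in\Phi:\,k\notin\alpha}\C[\alpha\cup k].
\]
For every $N$, a linear scheme attains $\beta_k=\dim\C_k/\dim\C$ for all $k$ simultaneously. Every sequence of schemes with this storage code, $N\to\infty$ and bounded download satisfies $\liminf\beta_k\ge\dim\C_k/\dim\C$ for all $k$.
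\end{thm}
\begin{IEEEproof}
Fix $\alpha\in\Phi$ and a codeword. For $k\notin\alpha$, a unique element of $\C[\alpha\cup k]$ agrees with the codeword at node $k$. These elements add up to the codeword, and each is a linear function of one block. Hence \eqref{eq:resolve} holds when the columns of $\mC_k$ form a basis of $\C_k$.

For the converse, let $D_{\C'}$ denote the records taken modulo a subcode $\C'$, and put $\epsilon(\C')=I(D;U^{(k)}|D_{\C'})$. The variables $D_{\C'}$ and $D_{\C''}$ are independent given $D_{\C'+\C''}$. So the conditional form of \eqref{eq:common} gives $\epsilon(\C'+\C'')\le\epsilon(\C')+\epsilon(\C'')$. By Proposition~\ref{prop:converse}, $\epsilon(\C[\alpha\cup k])=o(N)$ whenever $k\notin\alpha\in\Phi$. Thus $\epsilon(\C_k)=o(N)$, and
\[
N\beta_k\ge H(D|U^{(k)})\ge N\dim\C_k/\dim\C-o(N).
\]
\end{IEEEproof}

\begin{example}\label{eg:rs}
Let $\K=\{0,1,\ldots,6\}$. Let $\Phi$ consist of the triples $123$, $145$, $246$, $356$ and all triples containing $0$. Use the $(7,4)$ extended Reed-Solomon code over $GF(7)$ with parity check columns $(0,0,1)^\top$ at node $0$ and $(1,x_k,x_k^2)^\top$ at node $k\neq0$. Then $\C_k=\C$ for $k\ne0$. The space $\C_0$ is spanned by four codewords, one for each listed triple $abc$, with entries $x_b-x_c$, $x_c-x_a$, $x_a-x_b$ on that triple.

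For $(x_1,\ldots,x_6)=(1,2,3,-3,-2,-1)$, their alternating sum vanishes. Then $\dim\C_0=3$, and the best asymptotic rate is $4/27$. If $x_6$ is changed to $0$, they are independent, and the best asymptotic rate falls to $1/7$.
\end{example}

\subsection{Configurations}

Example~\ref{eg:rs} shows that the best storage code may have to satisfy an algebraic coincidence chosen by $\Phi$. We now describe coincidences whose possibility is undecidable.

Given a sequence of sizes $n$, let $\ring$ be the ring of sequences of real $n\times n$ matrices, modulo those of rank $o(n)$. An $r\times r$ matrix over $\ring$ is invertible exactly when its representatives have rank $rn-o(n)$. Suppose finitely many square matrices over $\ring$ depend polynomially on parameters in $\ring$, and each is invertible for some choice of the parameters. Then one choice makes all of them invertible. Indeed, for each $n$, all the ranks are maximal outside a proper algebraic set. We call such a choice \emph{generic}.

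\begin{df}[Configuration]
A configuration is a finite set $\Pi$ of \emph{points} with a family of subsets called \emph{lines}, such that
\begin{enumerate}
\item no line contains another;
\item for any points $p\ne q$, some line contains $p$ but not $q$;
\item there are three marked points $b_1,b_2,b_3$, any two of which lie on a line that misses the third.
\end{enumerate}
An \emph{entropic realisation} is an almost entropic function $h$ on $\Pi$ with
\[
h(p)=1,\quad h(p,q)=2,\quad h(b_1,b_2,b_3)=3,\quad h(\ell)\le2
\]
for all points $p\ne q$ and all lines $\ell$. A \emph{matrix realisation} consists, for some sequence of sizes, of rows $v_p\in\ring^{1\times3}$ and columns $c_\ell\in\ring^{3\times1}$. The row $v_{b_i}$ must be the $i$th unit row, and $v_pc_\ell$ must be zero for $p\in\ell$ and invertible for $p\notin\ell$.
\end{df}

By a theorem of Kharlampovich \cite{Kh}, there is a finitely presented solvable group $\Gamma$ in which it is undecidable whether a word in the generators equals $1$.

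\begin{prop}[after \cite{KY,Yashfe}]\label{prop:config}
From a word $w$ one can compute a configuration which has a matrix realisation if $w\ne1$ in $\Gamma$, and has no entropic realisation if $w=1$.
\end{prop}
\begin{IEEEproof}
Since we need this particular form, a proof is included in Appendix~\ref{app:config}.
\end{IEEEproof}

\section{Conclusion}

For replicated storage, an arbitrary collusion family affects the PIR capacity only through a linear program. We have shown that for coded storage both the capacity and the storage-retrieval tradeoff are undecidable. The cause is that a small download from one node forces the other nodes to share common information, and the collusion family can prescribe where it must lie.

Our theorems concern exact comparison with a given number, in the limit of many records. They leave open whether the capacity can be approximated to any prescribed accuracy, and whether the problem is decidable for a fixed number of records.

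\appendices

\section{Proof of Theorem \ref{thm:mds}}\label{app:mds}

From a configuration we construct $\Phi$ and $\rho$ with two properties. If the rate $\rho$ is reached asymptotically by any schemes with $\SC\le1/(K-3)$, then there is an entropic realisation. If there is a matrix realisation, then $\rho$ is reached by linear schemes with MDS storage. All three assertions of the theorem then follow from Proposition~\ref{prop:config}.

\subsection{The collusion family}

Add to $\Pi$ six \emph{auxiliary} points lying on no line. Order the enlarged set $\Pi'$ as $o_1,o_2,o_3$, then $\Pi$, then $o_4,o_5,o_6$.

For each line $\ell$, let $p_1,\ldots,p_r$ be the points of $\Pi'\sm\ell$ in this order. Introduce a set $\Y_\ell=\{y_2,\ldots,y_{r-2}\}$ of new nodes and the \emph{chain} of triples
\begin{align*}
T_2&=\{p_1,p_2,y_2\},\\
T_j&=\{y_{j-1},p_j,y_j\},\quad 3\le j\le r-2,\\
T_{r-1}&=\{y_{r-2},p_{r-1},p_r\}.
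\end{align*}
Let $\Y$ be the disjoint union of the $\Y_\ell$, and let $\Psi$ be the set of triples in all chains. Put $\K'=\Pi'\cup\Y$, and obtain $\K$ by adding one more node, called $0$. Let $\Phi$ consist of $\Psi$ and all triples containing $0$. Finally, put
\[
\kappa=K-3,\qquad \frac1\rho=K-1+\frac{|\Y|+3}\kappa .
\]

\subsection{Converse}

Take schemes with $N\to\infty$, $\SC\le1/\kappa$ and $\limsup\sum_k\beta_k\le1/\rho$. Pass to a subsequence along which the limits below exist. The complement of each $\alpha\in\Phi$ has $\kappa$ nodes. So the first part of Proposition~\ref{prop:converse} gives
\begin{equation}\label{eq:indep}
H(X_k|X_{\K\sm(\alpha\cup k)})=N/\kappa-o(N),\quad k\notin\alpha .
\end{equation}

Let $i,j\in\K'$ be distinct and let $B=\K\sm\{0,i,j\}$. For $k\in B$, the set $G=\K\sm\{0,j,k\}$ is qualified and $G\sm i=B\sm k$. By \eqref{eq:indep} and the second part of Proposition~\ref{prop:converse},
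\[
N\beta_i\ge\sum_{k\in B}H(X_k|X_{B\sm k},U^{(i)})=N-o(N).
\]
This holds for all $i\ne0$. Hence $\lim\kappa\beta_0\le|\Y|+3$.

For $S\subseteq\K'$, let $g(S)=\lim\kappa H(X_S|U^{(0)})/N$. Then $g(k)\le1$ and $g(\K')\le|\Y|+3$. Let $k\in T\in\Psi$. Using \eqref{eq:indep} with $\alpha=(T\sm k)\cup0$, and Proposition~\ref{prop:converse} with $G=\K\sm T$, we get $g(k|\K'\sm T)=1$. Therefore
\begin{equation}\label{eq:peel}
g(k|S)=1\quad\text{if }k\in T\in\Psi\text{ and }S\cap T=\emptyset .
\end{equation}

Fix a line $\ell$ and a point $p\in\Pi'\sm\ell$. The set $S=\ell\cup(\Y\sm\Y_\ell)$ meets no triple in the chain of $\ell$, and $p$ lies in exactly one of them. Add $p$ to $S$, and then add the nodes of $\Y_\ell$ one at a time, moving outwards along the chain from $p$. When a node of $\Y_\ell$ is added, the one of its two triples that is farther from $p$ is still disjoint from the current set. By \eqref{eq:peel},
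\[
g(\Y_\ell\cup p\,|\,S)=|\Y_\ell|+1 .
\]
As $g(k)\le1$ for all $k$, this implies $g(\Y_\ell|\Y\sm\Y_\ell)=|\Y_\ell|$ and $g(p|\ell\cup\Y)=1$. In particular, $g(\Y)=|\Y|$.

The function $h(S)=g(S|\Y)$ on $\Pi'$ is thus almost entropic, with
\[
h(p)\le1,\qquad h(\Pi')\le3,\qquad h(p|\ell)=1\ \text{ for }p\notin\ell .
\]
Taking $p=o_1$ gives $h(\ell)\le2$. Conditions 2 and 3 in the definition of a configuration give $h(p)=1$, $h(p,q)=2$ and $h(b_1,b_2,b_3)=3$ on $\Pi$. So $h$ restricts to an entropic realisation.

\subsection{Achievability}

Take a matrix realisation. Choose generic rows $v_{o_1},\ldots,v_{o_6}$ so that the following are invertible:
\begin{enumerate}
\item the matrix formed by any three of these rows;
\item every $v_{o_i}c_\ell$;
\item every matrix with rows $(v_{o_i}c_\ell,v_{o_i}c_{\ell'})$ and $(v_{o_j}c_\ell,v_{o_j}c_{\ell'})$, where $i\neq j$ and $\ell\ne\ell'$.
\end{enumerate}
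Each requirement can be met separately. For the last two, use the rows of points in $\ell'\sm\ell$ and $\ell\sm\ell'$. Let $\mV$ be the matrix with rows $v_p$, $p\in\Pi'$.

For each triple $T$ in the chain of $\ell$, define a column $\gamma_T\in\ring^{\K'}$ supported on $T$. Its entry at a point $p\in T$ is $v_pc_\ell$. The node $y_j$ has entry $-1$ in $\gamma_{T_j}$ and $+1$ in $\gamma_{T_{j+1}}$. The chain has $|\Y_\ell|+1$ columns, and their sum is $\mV c_\ell$, padded with zeros. Hence all the $\gamma_T$ lie in the span of $|\Y|+3$ columns over $\ring$. We will construct an MDS code that contains them.

Let $\mW$ be the $\Pi'\times\K'$ matrix with the following columns $u_k$. For a point $p$, let $u_p$ be the unit column at $p$. For $y_j\in\Y_\ell$, let $u_{y_j}$ agree with $\mV c_\ell$ on the initial segment of $\Pi'$ ending at $p_j$, and vanish elsewhere. Then $\mW\gamma_T$ is $\mV c_\ell$ for the last triple of the chain, and zero for the others. Consequently, if $\mH\in\ring^{2\times\Pi'}$ satisfies $\mH\mV=\mathbf0$, then
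\begin{equation}\label{eq:check}
\mH\mW\gamma_T=\mathbf 0,\quad T\in\Psi .
\end{equation}

We claim that for any $k\ne k'$ in $\K'$, some such $\mH$ makes $\mH[u_k,u_{k'}]$ invertible. It suffices to find three rows on which $\mV$ is invertible and both columns vanish, and two more rows on which $[u_k,u_{k'}]$ is invertible. Indeed, we can then take $\mH$ supported on these five positions, prescribe it on the last two, and solve $\mH\mV=\mathbf0$ on the first three. In doing so we may \emph{flip} a column $u_{y_j}$, replacing it by $u_{y_j}-\mV c_\ell$, which is supported on the complementary final segment. Every initial segment that occurs contains $o_1,o_2$ and omits $o_5,o_6$. There are three cases.
\begin{enumerate}
\item Both $k,k'$ are points. Use three auxiliary points other than $k,k'$, and then $k,k'$.
\item Only $k$ is a point. Among the auxiliary points other than $k$, three lie on one side of the cut defined by $k'$, and some $o$ lies on the other side. Flip $u_{k'}$ if necessary, use those three, and then $k,o$.
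\item Neither is a point. Let their lines be $\ell,\ell'$ and their initial segments be $I\subseteq I'$. If $o_4\notin I'$, use $o_4,o_5,o_6$. The two further rows are $o_1,o_2$ when $\ell\ne\ell'$, and $o_1$ and the last point of $I'$ when $\ell=\ell'$. If $o_3\in I$, flip both columns and do the same with each $o_i$ replaced by $o_{7-i}$. Otherwise $I=\{o_1,o_2\}$ and $I'=\Pi'\sm\{o_5,o_6\}$. Then flip $u_{k'}$, use $b_1,b_2,b_3$, and then $o_1,o_6$.
\end{enumerate}
This proves the claim.

The solutions of $\mH\mV=\mathbf0$ are parametrised freely by the columns of $\mH$ outside $\{b_1,b_2,b_3\}$. For a generic solution, any two columns of $\mH\mW$ therefore form an invertible matrix. Append a generic third row to $\mH\mW$, and the column $(0,0,1)^\top$ for node $0$. Call the result $\mP$. Any three columns of $\mP$ form an invertible matrix, since each such submatrix is block triangular and invertible for a suitable third row. By \eqref{eq:check}, each $\gamma_T$ extends to a column in the kernel of $\mP$. Its entry at node $0$ is a fixed linear function of $\gamma_T$, so the extended columns still lie in the span of $|\Y|+3$ columns.

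Now take real representatives of $\mP$. After adding a generic matrix of suitable rank $o(n)$, every $3n\times3n$ submatrix belonging to three nodes is exactly invertible. The kernel $\C$ is then a $(K,\kappa)$ MDS code of dimension $\kappa n$. For $T\in\Psi$, the subcode $\C[T\cup0]$ has dimension $n$, and it meets the column space of the extended $\gamma_T$ in dimension $n-o(n)$. Hence
\[
\dim\C_0\le(|\Y|+3)\,n+o(n).
\]
The construction in Theorem~\ref{thm:opt}, with Remark~\ref{rem:real}, gives for every $N$ a linear scheme with MDS storage in which $\beta_k\le1$ for $k\ne0$ and $\beta_0\le(|\Y|+3)/\kappa+o(1)$. Here $o(1)$ refers to the sequence of sizes $n$. So $C_\kappa(\Phi)\ge\rho$, which completes the proof.

\begin{remark}\label{rem:two}
With two parities and colluding pairs, there is a formula. Let $K\ge3$, regard $\Phi$ as a graph, and let $\phi_k$ be the number of edges in a spanning forest of this graph with node $k$ deleted. Then
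\[
C_{K-2}(\Phi)=\frac{K-2}{\sum_k\phi_k}.
\]
Indeed, deleting coordinate $k$ from a scalar $(K,K-2)$ MDS code leaves a single parity check. After the coordinates are scaled, $\C_k$ is thus spanned by the signed incidence vectors of the edges missing $k$, and has dimension $\phi_k$. Conversely, for any MDS code, \eqref{eq:peel} holds with $k$ in the role of node $0$ and these edges in the role of $\Psi$. Removing the leaves of the forest one by one gives $(K-2)\beta_k\ge\phi_k-o(1)$.
\end{remark}

\section{Proof of Theorem \ref{thm:third}}\label{app:third}

Given a configuration, take a node for each point $p$, a node $\nu_\ell$ for each line $\ell$, and a node $p^\ell$ for each incidence $p\in\ell$. For each pair $\{p,q\}$ of points, take three further nodes $x,y,z$ belonging to that pair. Let $\Phi$ consist of the complements of the sets
\begin{gather*}
\{b_1,b_2,b_3\},\qquad\{p,p^\ell,\nu_\ell\},\\
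\{x,y,z\},\qquad\{p,q,x,z\},\qquad\{p,q,y,z\}.
\end{gather*}

Suppose $(1/3,1/3)$ is strongly achievable, and let $h(S)=\lim3H(X_S)/N$ along a subsequence. Then $h(k)\le1$, and $h(G)=3$ for every qualified $G$ by Proposition~\ref{prop:converse}. Let $G_0$ and $G$ be qualified sets containing a node $i$, with $|G_0|=3$. By \eqref{eq:common} and Proposition~\ref{prop:converse},
\[
I(X_{G_0\sm i};X_{G\sm i})\ge I(D;U^{(i)})-o(N)\ge 2N/3-o(N).
\]
Since $h(G_0\sm i)\le2$, it follows that
\begin{equation}\label{eq:exchange}
h(G_0\sm i\,|\,G\sm i)=0 .
\end{equation}
With $i=\nu_\ell$, this shows that one pair $\{p,p^\ell\}$ determines every point of $\ell$. So $h(\ell)\le2$. With $G_0=\{x,y,z\}$ and $i=x$ or $i=y$, it shows that $\{p,q,z\}$ determines $y$ and $x$. So $h(p,q,z)=3$ and $h(p,q)=2$. Thus $h$ restricts to an entropic realisation.

Conversely, suppose there is a matrix realisation. Call two sequences of subspaces of $\reals^{3n}$ \emph{close} if the dimensions of their sum and intersection differ by $o(n)$. Choose $n$-dimensional subspaces $V_p$ and $V_{\nu_\ell}$ close to the row space of $v_p$ and the column space of $c_\ell$. For the $V_{b_i}$, take the three coordinate blocks, which resolve the identity.

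If $p\in\ell$, then $V_p$ is close to an $n$-dimensional subspace orthogonal to $V_{\nu_\ell}$. Let $V_{p^\ell}$ complete these two to an orthogonal decomposition.

If $p\ne q$, each of them lies on a line missing the other, so $v_p$ and $v_q$ together have rank $2n-o(n)$. Hence $V_p$ and $V_q$ are close to $n$-dimensional subspaces $V'_p$ and $V'_q$ with zero intersection. By the singular value decomposition, $V'_p+V'_q$ is an orthogonal sum of $n$ planes, each spanned by a line of $V'_p$ and a line of $V'_q$. In each plane choose two further lines, orthogonal to each other. Let $V_x$ be the sum of the first lines, $V_y$ the sum of the second lines, and $V_z=(V'_p+V'_q)^\perp$. Working plane by plane, we see that each of the three listed sets of the pair resolves the identity.

Finally, give each node the sum of all subspaces used for it. This sum has dimension $n+o(n)$, so $(1/3,1/3)$ is strongly achievable by Corollary~\ref{cor:euclid}. The theorem follows from Proposition~\ref{prop:config}.

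\section{Proof of Theorem \ref{thm:half}}\label{app:half}

Suppose no final class is qualified. As no merge is possible, the pairs of classes with qualified union form a matching. Assign distinct lines of $\reals^2$ to the classes, with orthogonal lines for matched classes, and give each node the line of its class. A qualified set meets two matched classes or at least three classes. So Corollary~\ref{cor:euclid} applies.

Conversely, suppose $(1/2,1/2)$ is strongly achievable. Write $\langle\cdot\rangle$ for the limit, as $N\to\infty$, of the average over the record $m$. By a diagonal argument, we may assume that all limits below exist. Let $g(S)=\lim H(X_S)/N$. For $P\subseteq\K$, take responses $A_P,A_P^1,A_P^2,\ldots$ from separate rounds for $m$, and let
\[
\eta(P)=\lim_{r\to\infty}\langle H(A_P|A_P^1,\ldots,A_P^r)\rangle .
\]
By the chain rule, $\eta(P)=\lim_s\langle H(A_P^1,\ldots,A_P^s)\rangle/s$, so $\eta$ is monotone. Let $Z$ consist of a fixed number of responses from other rounds, and possibly $D_m$. Then $sH(A_P|Z)\ge H(A_P^1,\ldots,A_P^s)-H(Z)$ for every $s$, and hence
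\begin{equation}\label{eq:rate}
\langle H(A_P|Z)\rangle\ge\eta(P).
\end{equation}
Since a fresh $A_\K$ determines $D_m$, every view therefore satisfies
\begin{equation}\label{eq:view}
\langle H(D_m|Y_m)\rangle\le\langle H(A_\K|Y_m)\rangle-\eta(\K).
\end{equation}

Put $\mu(R)=|R|/2+\eta(\K\sm R)-\eta(\K)$. We show that $g(R)\le1/2$ and $\mu(R)\le1/2$ for every class $R$ at every stage. This holds for singletons. Consider a merge of $R_1$ and $R_2$ caused by $R$.

First, let a view consist of $r$ rounds of $A_{\K\sm R}$. By \eqref{eq:view}, $\langle H(D_m|Y_m)\rangle\le\mu(R)+o(1)$ as $r\to\infty$. Both $R_1$ and $R_2$ are screening sets. Lemma~\ref{lem:main} and \eqref{eq:common} give
\[
g(R_1)+g(R_2)-g(R_1\cup R_2)\ge1-\mu(R)\ge1/2 .
\]
Thus $g(R_1\cup R_2)\le1/2$.

Next, let a view consist of $r$ rounds of $A_{\K\sm R_1}$ and $r$ rounds of $A_{\K\sm R_2}$. Now $R$ is a screening set, so Lemma~\ref{lem:main} gives $\langle H(D_m|Y_m)\rangle\ge1-g(R)\ge1/2$. On the other hand,
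\begin{multline*}
H(A_\K|Y_m)\le H(A_{\K\sm R_1}|Y_m)+H(A_{\K\sm R_2}|Y_m)\\
-H(A_{\K\sm(R_1\cup R_2)}|Y_m).
\end{multline*}
Substitute this in \eqref{eq:view}, apply \eqref{eq:rate} to the last term, and let $r\to\infty$. We obtain
\[
1/2\le\mu(R_1)+\mu(R_2)-\mu(R_1\cup R_2),
\]
so $\mu(R_1\cup R_2)\le1/2$. This completes the induction. A qualified set $G$ has $g(G)=1$ by Proposition~\ref{prop:converse}, so no class is qualified.

\section{Proof of Proposition \ref{prop:config}}\label{app:config}

The configuration is a partial Dowling geometry, as in \cite{KY}. The recovery of a group from an entropic realisation, by lifting to rank four and intersecting three lines, follows \cite{Yashfe}.

\subsection{The configuration}

Add to the presentation of $\Gamma$ two generators $z,\zeta$ and the relation $\zeta=wzw^{-1}z^{-1}$. The result presents the free product $\Gamma*\mathbb Z$. The second barycentric subdivision of its presentation complex is a finite simplicial complex with this fundamental group. In it, the loop $\zeta$ is a cycle on four vertices $\omega_0,\omega_1,\omega_2,\omega_3$, where $\omega_0$ is the base point and $\omega_0\omega_2$ is not an edge.

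Let $\Sigma$ consist of a symbol $e$, all oriented edges, the two paths $f=\omega_0\omega_1\omega_2$ and $f'=\omega_0\omega_3\omega_2$, and the reverses of these paths. Write $\bar s$ for the reverse of $s$, with $\bar e=e$. The \emph{rules} are the following triples $(s,t,u)$, to be read as $st=u$:
\begin{enumerate}
\item $(ab,bc,ac)$ for each ordered two-dimensional simplex $abc$;
\item $(\omega_0\omega_1,\omega_1\omega_2,f)$ and $(\omega_0\omega_3,\omega_3\omega_2,f')$;
\item $(s,e,s)$ for all $s\in\Sigma$.
\end{enumerate}
The points are $b_1,b_2,b_3$ and the symbols $s_{ij}$, for $s\in\Sigma$ and distinct $i,j\in\{1,2,3\}$, where $s_{ij}$ is identified with $\bar s_{ji}$. The lines are the three \emph{sides} $\{b_i,b_j\}\cup\{s_{ij}:s\in\Sigma\}$, and the sets $\{s_{ij},t_{jl},u_{il}\}$ for all rules $(s,t,u)$ and all orderings $(i,j,l)$ of $\{1,2,3\}$. No line contains another, and every point is the intersection of two lines. So this is a configuration.

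\subsection{The case $w\ne1$}

Being solvable, $\Gamma$ has a F{\o}lner sequence of finite subsets. Let $n$ run through their sizes. Left multiplication by a group element maps all but $o(n)$ elements of such a subset into it. Extending these maps to permutations gives a homomorphism $\psi$ from $\Gamma$ to the units of $\ring$. Extend it to $\Gamma*\mathbb Z$ by $\psi(z)=\mathrm{diag}(1,\ldots,n)$. Since $\psi(w)$ has $o(n)$ fixed points, $\psi(\zeta)$ is diagonal with $o(n)$ entries equal to $1$. So $\psi(\zeta)-1$ is invertible.

Join $\omega_0$ to every other vertex by a fixed path. A symbol $s$ running from $a$ to $b$ then defines an element $[s]$ of the fundamental group, and $[f][f']^{-1}=\zeta$. For nonzero reals $\lambda_a$, put
\[
\varphi(s)=(\lambda_b/\lambda_a)\,\psi([s]),\qquad\varphi(e)=1 .
\]
Then $\varphi(\bar s)=\varphi(s)^{-1}$, and $\varphi(s)\varphi(t)=\varphi(u)$ for every rule.

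The difference $\varphi(s)-\varphi(s')$ is invertible for the pairs $\{f,f'\}$ and $\{\bar f,\bar f'\}$, because $\psi(\zeta)-1$ is. For any other pair of distinct symbols, the ratio of the two scalar factors is a nonconstant monomial in the $\lambda_a$. The difference is then invertible unless this ratio lies in a countable set of eigenvalues. We can thus choose the $\lambda_a$ so that all differences are invertible.

Let the row of $s_{ij}$ have $1$ in position $i$, $-\varphi(s)$ in position $j$, and $0$ elsewhere. The two names of a point give rows that differ by an invertible left factor, and either may be used. The side missing $b_l$ receives the $l$th unit column. The line $\{s_{ij},t_{jl},u_{il}\}$ receives the column with entries $\varphi(u),\varphi(t),1$ in positions $i,j,l$. For $x\in\Sigma$, its products with the rows of $x_{ij}$, $x_{jl}$ and $x_{il}$ are
\[
(\varphi(s)-\varphi(x))\varphi(t),\quad\varphi(t)-\varphi(x),\quad\varphi(u)-\varphi(x).
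\]
Hence we have a matrix realisation.

\subsection{The case $w=1$}

We use two known extension properties of an almost entropic function $h$ on a finite set $E$. They are the copy lemma and the Ahlswede-K\"orner lemma \cite[Lemmas 1 and 2]{Kaced}, applied to approximating random variables and passed to the limit.
\begin{itemize}
\item (Copy) For $Z\subseteq E$, there is an almost entropic extension to $E\cup E'$, where $E'$ is a copy of $E$ with $E\cap E'=Z$. On $E'$ the function is a copy of $h$, and $h(E'|E)=h(E'|Z)$.
\item (AK) For $X,Z\subseteq E$, there is an almost entropic extension by one element $x$ with $h(x|X)=0$ and $h(X'|x)=h(X'|Z)$ for all $X'\subseteq X$.
\end{itemize}

Suppose $h$ is an entropic realisation. Copy it over the side through $b_1,b_2$, and use the index $4$ for the copy of the index $3$. Then $h(b_1,b_2,b_3,b_4)=4$. Call an element $x$ an \emph{arrow} between $i$ and $j$ if
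\[
h(x)=1,\qquad h(x,b_i)=h(x,b_j)=h(x,b_i,b_j)=2 .
\]
All the $s_{ij}$ are arrows. We regard arrows as edges of a multigraph on $\{1,2,3,4\}$. Adding to a set of arrows one that reaches a new vertex $j$ raises $h$ by exactly $1$, because the set is determined by the $b_i$ with $i\ne j$. Call a cycle of $r$ arrows \emph{balanced} if $h$ takes the value $r-1$ on it. Any $r-1$ of its arrows then determine the last.

Suppose a set of arrows on $v$ vertices is determined by a spanning tree within it. Then all its cycles are balanced. Indeed, the set has value $v-1$, and a cycle of length $r$ can be extended inside it by $v-r$ arrows that each reach a new vertex. This gives three facts.
\begin{enumerate}
\item[(F1)] If two balanced triangles share two arrows, their third arrows determine each other. We identify such arrows.
\item[(F2)] If two balanced triangles share an arrow and cover four vertices, their other four arrows form a balanced cycle.
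\item[(F3)] If three faces of a tetrahedron of arrows are balanced, so is the fourth.
\end{enumerate}
We also need a converse to (F2).
\begin{enumerate}
\item[(F4)] Let $i,l$ be opposite vertices of a balanced four-cycle. In some extension there is an arrow between $i$ and $l$, called a \emph{chord}, which makes both triangles balanced.
\end{enumerate}
To see this, let $P,P'$ be the two paths from $i$ to $l$, and let $Z=\{b_i,b_l\}$. Then $h(P)=h(P')=2$ and $h(P\cup P')=3$, while $h(P|Z)=h(P'|Z)=1$ and $h(P\cup P'|Z)=2$. Apply (AK) with $X=P\cup P'$. The new element has $h(x)=1$ and $h(x|P)=h(x|P')=0$. As $P$ and $P'$ are independent given $Z$, also $h(x|Z)=0$. Finally, $P$ is independent of $b_i$ and of $b_l$, and hence so is $x$. This proves (F4). By repeating it countably often, we may assume that every balanced four-cycle has its chords.

Call a family of arrows $g=(g_{ij})$, indexed by the ordered pairs of distinct vertices, \emph{coherent} if
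\begin{equation}\label{eq:coherent}
\{g_{ij},e_{jl},g_{il}\}\quad\text{and}\quad\{e_{ij},g_{jl},g_{il}\}
\end{equation}
are balanced for all distinct $i,j,l$. The arrow $e_{34}$ is defined in the next step.

\emph{Each symbol gives a coherent family.} For $s\in\Sigma$, the cycle $s_{31},e_{14},e_{42},s_{32}$ is balanced, by (F2) with the shared arrow $e_{12}$. Let $s_{34}$ be its chord between $3$ and $4$, and put $s_{43}=\bar s_{34}$. All four faces formed by the $e_{ij}$ are now balanced. The second condition in \eqref{eq:coherent} for $s$ is the first condition for $\bar s$, so we check only the first. It holds on the faces $123$ and $124$ by the rules $(s,e,s)$. For $i=1,2$, the remaining case follows from (F3). For $i=3$, the remaining cases hold by the choice of $s_{34}$. For $i=4$, put $t=\bar s$ and consider the tetrahedron
\[
e_{13},\ e_{24},\ t_{12},\ t_{14},\ t_{32},\ t_{34}.
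\]
Its faces $123$, $124$ and $234$ are balanced. Hence so is $\{t_{14},e_{13},t_{34}\}=\{s_{41},e_{13},s_{43}\}$. Exchanging $1$ and $2$ gives the last case.

\emph{The coherent families form a group.} By (F1) and \eqref{eq:coherent}, a coherent family is determined by any one of its arrows. Let $g,g'$ be coherent and let $\{i,j,l,m\}=\{1,2,3,4\}$. The cycle $g_{ij},g'_{jl},g'_{ml},g_{im}$ is balanced, by (F2) with the shared arrow $e_{jm}$. Let $(gg')_{il}$ be its chord between $i$ and $l$. Then
\begin{equation}\label{eq:product}
\{g_{ij},g'_{jl},(gg')_{il}\}\text{ is balanced for all distinct }i,j,l.
\end{equation}
In each of the tetrahedra
\begin{gather*}
g_{ij},\ g'_{jl},\ g'_{jm},\ e_{lm},\ (gg')_{il},\ (gg')_{im},\\
g_{ij},\ g_{mj},\ g'_{jl},\ e_{im},\ (gg')_{il},\ (gg')_{ml},
\end{gather*}
the three faces through $j$ are balanced. So $gg'$ is coherent by (F3). In the tetrahedron
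\[
g_{12},\ g'_{23},\ g''_{34},\ (gg')_{13},\ (g'g'')_{24},\ ((gg')g'')_{14},
\]
the three faces through $3$ are balanced. By (F3) and (F1), $((gg')g'')_{14}=(g(g'g''))_{14}$, so the product is associative. By \eqref{eq:coherent} and \eqref{eq:product}, the family $e$ is the identity, and the family $(g_{ji})$ is the inverse of $(g_{ij})$.

For each rule $(s,t,u)$, the line $\{s_{12},t_{23},u_{13}\}$ is a balanced triangle, so $st=u$ in this group. Also $\bar s=s^{-1}$. The product of the symbols along an edge path therefore depends only on the homotopy class of the path. As $w=1$, the loop $\zeta$ is null-homotopic, and hence $f=f'$ in the group. This means $h(f_{12},f'_{12})=1$, whereas an entropic realisation has $h(f_{12},f'_{12})=2$. The contradiction proves the proposition.

\end{document}
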